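\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\emp}{\varnothing}
\newcommand{\smin}{\setminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\up}{\nearrow}
\newcommand{\dn}{\searrow}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A two-sided local framework for combinatorial matrix inversion}
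\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khanna and Loehr showed that a sequence of one-sided inversion results $A_nB_n=I$ for recursively built matrices is equivalent to a local identity. We extend their theorem to the product in the opposite order. Given any homogeneous relations among the columns, three local identities hold if and only if the matrices are two-sided inverses modulo those relations. Every sequence of invertible matrices indexed by partitions falls within this framework. For the Kostka matrices, the new identity comes from a rule for moving a horizontal strip past a special rim-hook. The terms of this rule cancel in uniquely determined pairs, which yields a canonical bijective proof of $K^{-1}K=I$ for all contents. Local bijections lift to both products, but at different costs. The lift to $AB=I$ needs only linearly many calls to the local maps, whereas any lift to $BA=I$ needs exponentially many in the worst case. For the Kostka matrices, we find a polynomial-time involution when the rim-hooks have boundedly many different sizes.
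\end{abstract}

\maketitle

\noindent\textbf{Keywords:} matrix inversion; Kostka matrices; special rim-hook tableaux; Pieri rules; involution principle; sijections.

\noindent\textbf{2020 MSC Subject Classifications:} 05A19; 05E05; 15A09; 68Q17.

\section{Introduction}

Many transition matrices for symmetric functions count tableaux that grow one piece at a time. An entry of the Kostka matrix $K$ counts semistandard Young tableaux, which grow by horizontal strips. E\u{g}ecio\u{g}lu and Remmel~\cite{ER} showed that an entry of $K^{-1}$ counts signed tableaux that grow by special rim-hooks. Khanna and Loehr~\cite{KL} found a principle behind such pairs. If matrices $A_n$ and $B_n$ are both built recursively, with the columns of $A_n$ and the rows of $B_n$ indexed by compositions, then the identities $A_nB_n=I$ are equivalent to one identity about a single step of each recursion.

That theorem concerns only one of the two products. To reach the other, one shows separately that the columns of $A_n$ are unchanged when a composition is rearranged, passes to square matrices, and applies linear algebra. The local argument is lost along the way.

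The Kostka matrix shows how different the two products can be. E\u{g}ecio\u{g}lu and Remmel proved $KK^{-1}=I$ by an involution and asked for a similar proof of $K^{-1}K=I$. Sagan and Lee~\cite{SL} handled standard tableaux. For general contents they suggested looking for rules that move all the largest entries of a tableau together. Loehr and Mendes~\cite{LM} solved the problem by a general method that converts a bijective proof of $AB=I$ into one of $BA=I$. Allen, Celano, and Mason~\cite{ACM} recently gave a second solution, which passes through noncommutative symmetric functions. Both solutions use the involution principle of Garsia and Milne~\cite{GM}.

The aim of this paper is a local theory that covers both products. Section~\ref{sec:gen} works over any commutative ring and allows any homogeneous relations among the columns. Theorem~\ref{thm:main} shows that two-sided inversion modulo these relations is equivalent to three local identities, the first of which is the one in~\cite{KL}. Theorem~\ref{thm:complete} shows that the recursions assumed in the setup cost no generality for invertible matrices indexed by partitions.

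Section~\ref{sec:kostka} proves the new local identity for the Kostka matrices, and Section~\ref{sec:others} does so for the other three applications in~\cite{KL}. Section~\ref{sec:bij} lifts local bijections to the reverse product. In the Kostka case we obtain an involution for $K^{-1}K=I$ that moves a whole horizontal strip at each step, as Sagan and Lee proposed. It also uses the involution principle. Unlike the statements in~\cite{LM,ACM}, it allows any composition as the content. It is canonical in the sense of~\cite{KL}, since each local move exchanges the only two members of some set.

One would most like efficient local bijections to give efficient involutions for both products. Section~\ref{sec:cost} proves that this is true for $AB=I$ and false for $BA=I$. The lower bound applies to every general conversion of the kind in~\cite{LM}. For the Kostka matrices themselves, we give a polynomial-time involution when the rim-hooks have boundedly many different sizes. We do not know whether one exists without this restriction.

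\section{General Framework for Two-Sided Inversion}
\label{sec:gen}

\subsection{Notation}

Let $C(n)$ and $P(n)$ be the sets of compositions and partitions of $n$. For $\be=(\be_1,\ldots,\be_s)$, write $\ell(\be)=s$ and $\be^*=(\be_1,\ldots,\be_{s-1})$, and let $\sort(\be)$ be the partition with the same parts. Put $[n]=\{1,\ldots,n\}$. The symbol $\chi(Q)$ is $1$ or $0$ according as the statement $Q$ is true or false, and $\de_{LM}=\chi(L=M)$. The letters $K,L,M$, when used as indices, range over positive integers.

Fix a commutative ring $\Bbbk$. Let $F=\Bbbk\langle x_1,x_2,\ldots\rangle$ be the free associative algebra with $\deg x_L=L$. It has a basis of monomials $x_\be=x_{\be_s}\cdots x_{\be_1}$, in which the last part of $\be$ is written on the left.

\subsection{Setup}
\label{subsec:setup}

We start from the data in~\cite[\S2.2]{KL}. For $n\geq0$ there is a finite set $R(n)$ of \emph{shapes}, with $R(0)=\{\emp\}$. There is an $R(n)\times C(n)$ matrix $A_n$ and a $C(n)\times R(n)$ matrix $B_n$. We have $A_0=B_0=[1]$, and for $\be\in C(n)$ with last part $L$,
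\begin{equation}\label{eq:rec}
\begin{aligned}
 A_n(\la,\be)&=\sum_{\ga\in R(n-L)}\wt_A(\la,\ga)A_{n-L}(\ga,\be^*),\\
 B_n(\be,\mu)&=\sum_{\ka\in R(n-L)}\wt_B(\mu,\ka)B_{n-L}(\be^*,\ka).
\end{aligned}
\end{equation}
A weight is zero when the corresponding step is not allowed.

It is convenient to encode the weights as up and down operators, as in Fomin's work~\cite{Fomin}. Let $V_n$ be the free $\Bbbk$-module on $R(n)$, with $V_n=0$ for $n<0$, and let $V=\bigoplus_nV_n$. Define $U_L:V_{n-L}\to V_n$ and $D_L:V_n\to V_{n-L}$ by
\[ U_L\ga=\sum_\la\wt_A(\la,\ga)\la,\qquad D_L\mu=\sum_\ka\wt_B(\mu,\ka)\ka. \]
For $g\in F$, let $g(U)$ be the operator obtained by substituting $U_L$ for each $x_L$. The matrices $A_n$ and $B_n$ define linear maps $A:F\to V$ and $B:V\to F$ with $A(1)=\emp$ and $B(\emp)=1$. The recursions~\eqref{eq:rec} become
\begin{equation}\label{eq:oprec}
 A(gf)=g(U)A(f),\qquad B(v)=\sum_Lx_LB(D_Lv)\quad(v\in V_n,\ n>0).
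\end{equation}

The one new ingredient is a set $\mcR\subseteq F$ of homogeneous \emph{relations} of positive degree, with finitely many in each degree. Let $J$ be the two-sided ideal they generate. Each $r\in\mcR$ can be written uniquely as $r=\sum_Lx_Lr_L$ with $r_L\in F$.

\subsection{Two-Sided Inversion via Local Identities}

We compare three global statements:
\begin{itemize}
\item[(G1)] $A_nB_n=I$ for all $n$.
\item[(G2)] $A(J)=0$.
\item[(G3)] $BA(f)\equiv f\pmod J$ for all $f\in F$.
\end{itemize}
Their local counterparts are as follows.
\begin{itemize}
\item[(L1)] $\sum_LU_LD_L=I$ on $V_n$ for all $n>0$.
\item[(L2)] $r(U)=0$ for all $r\in\mcR$.
\item[(L3)] There are linear maps $E^M_r:V\to V$, of degree $M-\deg r$, such that
\[ D_LU_M=\de_{LM}I+\sum_{r\in\mcR}r_L(U)E^M_r\qquad\text{for all $L$ and $M$.} \]
\end{itemize}

\begin{theorem}\label{thm:main}
Assume the setup in~\S\ref{subsec:setup}.
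\begin{itemize}
\item[(a)] {\rm(L1)} is equivalent to {\rm(G1)}.
\item[(b)] {\rm(L2)} implies {\rm(G2)}. The converse is true if {\rm(G1)} holds.
\item[(c)] {\rm(L3)} implies {\rm(G3)}. The converse is true if {\rm(G1)} and {\rm(G2)} hold.
\end{itemize}
Thus $A$ and $B$ induce mutually inverse maps between $F/J$ and $V$ if and only if {\rm(L1)}, {\rm(L2)}, and {\rm(L3)} all hold.
\end{theorem}

\begin{proof}
Part~(a) is the main theorem of~\cite[\S2.3]{KL}. In our notation, \eqref{eq:oprec} gives $AB(v)=\sum_LU_LAB(D_Lv)$ in positive degrees. So (G1) implies (L1), and the converse follows by induction on the degree.

For~(b), we have $A(grf)=g(U)r(U)A(f)$, so (L2) implies (G2). If (G1) and (G2) hold, then $r(U)v=r(U)AB(v)=A(rB(v))=0$.

For~(c), first assume (L3). We prove that
\begin{equation}\label{eq:key}
 B(U_Mv)\equiv x_MB(v)\pmod J\qquad\text{for $v\in V_{n-M}$}
\end{equation}
by induction on $n$. Applying the induction hypothesis repeatedly gives $B(g(U)w)\equiv gB(w)$ whenever $g\in F$ and $w\in V$ are homogeneous with total degree less than $n$. Since $r_L(U)E^M_rv$ has degree $n-L$, we get
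\begin{align*}
 B(U_Mv)=\sum_Lx_LB(D_LU_Mv)
 &=x_MB(v)+\sum_r\sum_Lx_LB\bigl(r_L(U)E^M_rv\bigr)\\
 &\equiv x_MB(v)+\sum_r\Bigl(\sum_Lx_Lr_L\Bigr)B(E^M_rv).
\end{align*}
The sum in parentheses is $r\in J$, which proves~\eqref{eq:key}. Hence $BA(x_\be)=B(x_\be(U)\emp)\equiv x_\be$, and (G3) follows.

Now assume (G1), (G2), and (G3), so that $\ker A=J$. Fix $M$ and a shape $\ga$, and let $f=B(U_M\ga)-x_MB(\ga)$. By (G1) we have $A(f)=0$, so $f\in J$. The ideal $J$ is spanned by products $x_\alpha rx_\be$, and such a product lies in some $x_LJ$ unless $\alpha$ is empty. Therefore
\[ f=\sum_Lx_Lj_L+\sum_rrg_r \]
for some homogeneous $j_L\in J$ and $g_r\in F$. Comparing the terms that begin with $x_L$, and using~\eqref{eq:oprec}, gives
\[ B(D_LU_M\ga)-\de_{LM}B(\ga)=j_L+\sum_rr_Lg_r. \]
Apply $A$ to both sides. We obtain (L3) with $E^M_r\ga=A(g_r)$.
\end{proof}

\begin{remark}
In homological terms, (L1) and (L3) say that the maps $D$ and $E$ form the first two steps of a contracting homotopy for the standard complex attached to a presentation of an algebra; compare~\cite{Anick}. For the relations in the next remark, this is the beginning of the Koszul complex.
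\end{remark}

\begin{remark}\label{rem:sort}
The most important case is that of the \emph{sorting relations} $x_Lx_K-x_Kx_L$, where $L<K$. Here $F/J$ is a polynomial ring with basis $\{x_\nu\}$ indexed by partitions. Statement (G2) is the sorting condition of~\cite{KL}, namely that $A_n(\la,\be)$ depends only on $\la$ and $\sort(\be)$. Put $B'_n(\nu,\la)=\sum_{\sort(\alpha)=\nu}B_n(\alpha,\la)$. Then (G3) reads
\begin{equation}\label{eq:reverse}
 \sum_{\la\in R(n)}B'_n(\nu,\la)A_n(\la,\be)=\chi(\sort(\be)=\nu)\qquad(\nu\in P(n),\ \be\in C(n)).
\end{equation}
Identity (L2) says that the $U_L$ commute, and (L3) takes the form
\begin{equation}\label{eq:L3sort}
 D_LU_M=\de_{LM}I+\sum_KU_KE^M_{LK},\qquad E^M_{KL}=-E^M_{LK},\quad E^M_{LL}=0.
\end{equation}
If $R(n)=P(n)$, then~\eqref{eq:reverse} forces the square matrix $B_n'$ to be invertible. In that case~\eqref{eq:L3sort} alone implies the sorting condition and both inversion results.
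\end{remark}

\subsection{Removing the Recursion Hypotheses}

The next result shows that it is never necessary to assume a recursion for the inverse.

\begin{theorem}\label{thm:complete}
Let $A_n$ be any $R(n)\times C(n)$ matrices that have right inverses, with $A_0=[1]$.
\begin{itemize}
\item[(a)] The $A_n$ satisfy a recursion of the form~\eqref{eq:rec} if and only if $\ker A$ is a left ideal of $F$. In that case, some sequence of right inverses $B_n$ also satisfies~\eqref{eq:rec}.
\item[(b)] Let $A_n'$ be any invertible $P(n)\times P(n)$ matrices with $A'_0=[1]$, and put $A_n(\la,\be)=A'_n(\la,\sort(\be))$. There are operators satisfying {\rm(L1)--(L3)} for the sorting relations that produce these $A_n$ and have $B'_n=(A'_n)^{-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
If $A$ satisfies~\eqref{eq:oprec}, its kernel is a left ideal. Conversely, suppose the kernel is a left ideal, and let $H:V\to F$ be a degree-preserving right inverse of $A$. Define $U_Lv=A(x_LH(v))$. Since $f-HA(f)\in\ker A$, we get $A(x_Lf)=U_LA(f)$, which is the required recursion.

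For $v$ of positive degree, write $H(v)=\sum_Lx_LH_L(v)$ and set $D_Lv=A(H_L(v))$. Then $\sum_LU_LD_Lv=AH(v)=v$. By Theorem~\ref{thm:main}(a), the matrices $B_n$ built from these $D_L$ are right inverses.

In~(b), the kernel of $A$ is $J$, so~(a) applies. Both (G1) and (G2) hold. So does (G3), because $A(BA(f)-f)=0$. Now use Theorem~\ref{thm:main} and~\eqref{eq:reverse}.
\end{proof}

\section{Application 1: Kostka Matrices}
\label{sec:kostka}

In this application the new local identity has a short informal summary: a horizontal strip commutes with a special rim-hook, up to a term that is alternating in the sizes of two rim-hooks.

\subsection{Strips, Rim-Hooks, and Beads}

Take $\Bbbk=\Z$, $R(n)=P(n)$, and the sorting relations. An \emph{up-step} $\ga\up\la$ of size $M$ adds a horizontal strip, meaning $M$ cells in distinct columns. Its sign is $+1$. A \emph{down-step} $\mu\dn\ka$ of size $L$ removes a special rim-hook, meaning a rim-hook of $L$ cells that meets the first column. Its sign is $(-1)^{r-1}$ if the rim-hook occupies $r$ rows. The sign of a walk is the product of the signs of its steps.

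Let $U_M$ and $D_L$ be the signed sums over these steps. Then $A_n(\la,\be)$ counts semistandard tableaux of shape $\la$ and content $\be$. The entry $B'_n(\nu,\la)$ counts signed special rim-hook tableaux of shape $\la$ whose rim-hook sizes sort to $\nu$. Identity (L1) is proved in~\cite[\S3.3]{KL}.

We use the usual encoding of partitions by beads~\cite[I.1]{Mac}. If $\ell(\la)\leq q$, let
\[ b_q(\la)=\{\la_i+q-i:1\leq i\leq q\}. \]
Then $0\notin b_q(\la)$ if and only if $\ell(\la)=q$, and $b_{q+1}(\la)=\{0\}\cup(b_q(\la)+1)$. A set $a=\{a_1<\cdots<a_p\}$ cuts the nonnegative integers into the intervals
\[ [0,a_1],\ [a_1+1,a_2],\ \ldots,\ [a_p+1,\infty), \]
which we number $0,1,\ldots,p$. A set \emph{interlaces} $a$ if it has exactly one element in each interval. Steps can be read from the beads as follows.
\begin{itemize}
\item[(U)] Suppose $\ell(\ga)\leq p$. Then $\la/\ga$ is a horizontal strip if and only if $\ell(\la)\leq p+1$ and $b_{p+1}(\la)$ interlaces $b_p(\ga)$. This restates the inequalities $\la_1\geq\ga_1\geq\la_2\geq\ga_2\geq\cdots$.
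\item[(D)] Suppose $\ell(\mu)=q\geq1$. There is a down-step $\mu\dn\ka$ of size $L$ if and only if $L\in b_q(\mu)$. In that case $b_{q-1}(\ka)=(b_q(\mu)\smin\{L\})-1$, and the sign is $(-1)^j$, where $j$ counts the elements of $b_q(\mu)$ below $L$. Indeed, the special rim-hook ending in row $i$ has $\mu_i+q-i$ cells and leaves the shape $(\mu_1,\ldots,\mu_{i-1},\mu_{i+1}-1,\ldots,\mu_q-1)$.
\end{itemize}

\subsection{Proof of the Local Identity}

Call an up-step $\ga\up\la$ \emph{wide} if $\ell(\la)=\ell(\ga)+1$ and the last part of $\la$ is at least $2$. Fix $L$, $M$, and partitions $\ga\neq\emp$ and $\eta$ with $|\eta|=|\ga|+M-L$. Let $G_{L,M}(\ga,\eta)$ be the set of \emph{routes} from $\ga$ to $\eta$ of the following types:
\begin{itemize}
\item[I.] an up-step of size $M$, then a down-step of size $L$;
\item[II.] a down-step of size $L$, then an up-step of size $M$;
\item[III.] a wide up-step of size $M+1$, then a down-step of size $L+1$.
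\end{itemize}
The \emph{weight} of a route is its sign in type~I, and the negative of its sign in types~II and~III.

\begin{theorem}\label{thm:routes}
The set $G_{L,M}(\ga,\eta)$ is empty or consists of two routes of opposite weights. Therefore, if $U^+_{M+1}$ is the sum over wide up-steps of size $M+1$, then
\begin{equation}\label{eq:exchange}
 D_LU_M\ga=U_MD_L\ga+D_{L+1}U^+_{M+1}\ga\qquad\text{for all $\ga\neq\emp$.}
\end{equation}
\end{theorem}

\begin{proof}
Let $p=\ell(\ga)$ and $a=b_p(\ga)$, so that $a_1\geq1$. Every route ends at a shape with at most $p$ parts, so we may assume $\ell(\eta)\leq p$. Put $c=b_p(\eta)+1$, which is a set of $p$ positive integers.

For $t\geq0$, let $\iota(t)$ be the number of the interval of $a$ that contains $t$. Define $\Omega(t)=(-1)^{\iota(t)}$ if $c$ has exactly one element in each interval other than interval $\iota(t)$, and $\Omega(t)=0$ otherwise. Thus $\Omega(t)\neq0$ exactly when $t\notin c$ and $c\cup\{t\}$ interlaces $a$. When this happens, $c$ has $\iota(t)$ elements below $t$. We sort the routes into three cases.

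\emph{Case 1: type I, passing through $\la$ with $\ell(\la)=p+1$.} By (D), we must have $b_{p+1}(\la)=c\cup\{L\}$. By (U), this gives a route if and only if $\Omega(L)\neq0$. Its weight is $\Omega(L)$.

\emph{Case 2: type III, or type I passing through $\la$ with $\ell(\la)=p$.} In type~III we must have $b_{p+1}(\la)=c\cup\{L+1\}$. The up-step is wide when this set has no element below $2$, which means $1\notin c$. So there is a route of type~III if and only if $1\notin c$ and $\Omega(L+1)\neq0$. Its weight is $-\Omega(L+1)$.

For type~I with $\ell(\la)=p$, rule (D) requires $\ell(\eta)<p$, which means $1\in c$. It also requires $L+1\notin c$ and
\[ b_{p+1}(\la)=\{0\}\cup(c\smin\{1\})\cup\{L+1\}. \]
Since $0$ and $1$ lie in the same interval, this set interlaces $a$ if and only if $c\cup\{L+1\}$ does. The sign of the down-step is determined by the elements of $c\smin\{1\}$ below $L+1$, so the weight is again $-\Omega(L+1)$. Whether or not $1\in c$, Case~2 contributes one route of weight $-\Omega(L+1)$ if this number is nonzero, and no route otherwise.

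\emph{Case 3: type II.} If $L\notin a$, there is no such route. Also $\iota(L+1)=\iota(L)$, so $\Omega(L+1)-\Omega(L)=0$. Suppose $L\in a$, and put $j=\iota(L)$, so that $\iota(L+1)=j+1$. By (D) and (U), there is a route if and only if $c$ interlaces $a\smin\{L\}$, and its weight is then $-(-1)^j$. Deleting $L$ from $a$ merges intervals $j$ and $j+1$. So $c$ interlaces $a\smin\{L\}$ exactly when it misses one of these two intervals and has one element in every other interval. If it misses interval $j$, then $\Omega(L)=(-1)^j$ and $\Omega(L+1)=0$. If it misses interval $j+1$, then $\Omega(L)=0$ and $\Omega(L+1)=-(-1)^j$. If there is no route, both values are zero. So the total weight in Case~3 is always $\Omega(L+1)-\Omega(L)$.

Each case contains at most one route, and the three total weights add to zero. Three numbers in $\{0,1,-1\}$ with sum zero are all zero, or are $0,1,-1$ in some order.
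\end{proof}

\begin{example}
Let $\ga=22$ and $M=1$. The table lists all nonempty sets $G_{L,1}(\ga,\eta)$. Each route is given by its type, its middle shape, and its weight.
\[
\begin{array}{cc|ll}
L&\eta&\multicolumn{2}{c}{\text{routes}}\\ \hline
1&22&\text{I},\ 221,\ +&\text{III},\ 222,\ -\\
2&3&\text{I},\ 32,\ +&\text{II},\ 2,\ -\\
2&21&\text{II},\ 2,\ -&\text{III},\ 222,\ +\\
3&2&\text{I},\ 221,\ -&\text{II},\ 1,\ +\\
3&11&\text{II},\ 1,\ +&\text{III},\ 222,\ -\\
4&1&\text{I},\ 32,\ -&\text{I},\ 221,\ +
\end{array}
\]
\end{example}

\begin{lemma}\label{lem:swap}
Suppose $\la$ has at least two parts, all of size at least $2$. If there is a walk $\la\dn\eta\dn\zeta$ with sizes $L+1$ and $K$, then $K\neq L$, and there is a unique walk $\la\dn\eta'\dn\zeta$ with sizes $K+1$ and $L$. The two walks have opposite signs.
\end{lemma}

\begin{proof}
Let $q=\ell(\la)$ and $b=b_q(\la)$. All elements of $b$ are at least $2$, so any down-step from $\la$ leaves exactly $q-1$ parts. By (D), the first walk exists if and only if $L+1$ and $K+1$ are distinct elements of $b$. It ends at the shape with $b_{q-2}(\zeta)=(b\smin\{L+1,K+1\})-2$. These conditions are symmetric in $K$ and $L$. The sign is $(-1)^e$ with
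\[ e=|\{t\in b:t<L+1\}|+|\{t\in b:t<K+1\}|-\chi(L<K), \]
and the parity of $e$ changes when $K$ and $L$ are interchanged.
\end{proof}

\begin{corollary}\label{cor:kostka}
The Kostka operators satisfy~\eqref{eq:L3sort}, with $E^M_{LK}\emp=0$ and
\[ E^M_{LK}\ga=\bigl(\de_{KM}D_L-\de_{LM}D_K+D_KD_{L+1}U^+_{M+1}\bigr)\ga\qquad\text{for $\ga\neq\emp$.} \]
Hence~\eqref{eq:reverse} holds, and in particular $K^{-1}K=I$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:swap} gives $E^M_{KL}=-E^M_{LK}$ and $E^M_{LL}=0$. Clearly $D_LU_M\emp=\de_{LM}\emp$. For $\ga\neq\emp$, every shape in $D_{L+1}U^+_{M+1}\ga$ has $\ell(\ga)\geq1$ parts. So (L1) applies to these shapes and to $\ga$, giving
\[ \sum_KU_KE^M_{LK}\ga=U_MD_L\ga-\de_{LM}\ga+D_{L+1}U^+_{M+1}\ga. \]
By~\eqref{eq:exchange}, the right side is $D_LU_M\ga-\de_{LM}\ga$.
\end{proof}

\begin{remark}\label{rem:JT}
Let $\bar B(\la)$ be the image of $B(\la)$ in the polynomial ring $F/J$, and put $x_0=1$ and $x_t=0$ for $t<0$. If $b_q(\la)=\{t_0<\cdots<t_{q-1}\}$, then
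\begin{equation}\label{eq:JT}
 \bar B(\la)=\det(x_{t_i-j})_{0\leq i,j<q}.
\end{equation}
To see this, note that a bead at $0$ can be discarded without changing the determinant, and that otherwise expansion along column $0$ is rule (D). So~\eqref{eq:key} is the Pieri rule for Jacobi--Trudi determinants. Algebraic proofs of that rule are classical; see~\cite{Grinberg} and the references there. The feature we need is the cancellation in uniquely determined pairs.
\end{remark}

\section{Applications 2--4: Rim-Hooks, Compositions, and Brick Tabloids}
\label{sec:others}

The remaining examples in~\cite{KL} are quicker to handle, and we keep the numbering used there.

\subsection{Rim-Hook Tableaux and Brick Tabloids}

Take $\Bbbk=\mathbb{Q}$ and the sorting relations. Identify $V$ with the ring of symmetric functions, using the Schur basis in Application~2 and the monomial basis in Application~4. In both cases $U_L$ is multiplication by $p_L$, and $D_L=n^{-1}\partial_L$ on $V_n$, where $\partial_L=L\,\partial/\partial p_L$ is the adjoint of $U_L$~\cite[I.5, Ex.~3]{Mac}. In Application~2 this is the Murnaghan--Nakayama rule. In Application~4 it holds because the signed brick weight of $\epsilon\in P(L)$ in~\cite[\S6]{KL} is the coefficient of $h_\epsilon$ in $p_L$.

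On $V_m$ we have $\partial_LU_M=U_M\partial_L+M\de_{LM}I$ and $\sum_KU_K\partial_K=mI$. It follows that~\eqref{eq:L3sort} holds with
\[ E^M_{LK}=\frac{\de_{KM}\partial_L-\de_{LM}\partial_K}{m+M}\qquad\text{on $V_m$.} \]
In Application~2, the resulting identity~\eqref{eq:reverse} is the classical column orthogonality of the character table of $S_n$.

\subsection{Refinement of Compositions}

In Application~3, $R(n)=C(n)$ and there are no relations, so (L3) says $D_LU_M=\de_{LM}I$. The operator $U_M$ appends any composition of $M$. The operator $D_L$ deletes a last part equal to $L$ with sign $+1$, or subtracts $L$ from a larger last part with sign $-1$.

The cases $L\geq M$ are immediate. If $L<M$, each term of $D_LU_M\ga$ is $\ga$ followed by some $\alpha\in C(M-L)$. This term arises twice, with opposite signs: once by appending $(\alpha,L)$, and once by appending $\alpha$ with its last part increased by $L$.

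\section{Constructing Bijective Proofs of $BA=I$}
\label{sec:bij}

\subsection{The General Construction}

We use the algebra of signed sets from~\cite{LM,FK}. For finite signed sets, $X+Y$ is the disjoint union, $XY$ is the product, $-X$ is $X$ with its signs reversed, and $0$ is the empty set. A \emph{sijection} $X\equiv Y$ is a sign-reversing involution on $X+(-Y)$ with no fixed points. Sijections can be added and can be multiplied by signed sets. Sijections $X\equiv Y$ and $Y\equiv Z$ can be composed by applying them alternately until the resulting path leaves $Y$; this is the involution principle. The same operations apply entrywise to matrices of signed sets.

Take the sorting relations, and suppose $U_M$ and $D_L$ record the signed sizes of matrices $\sU_M$ and $\sD_L$ whose entries are signed sets of steps. A \emph{bijective proof of} (L3) consists of matrices of signed sets with $\sE^M_{KL}=-\sE^M_{LK}$ and $\sE^M_{LL}=0$, together with sijections
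\begin{equation}\label{eq:L3bij}
 \sD_L\sU_M\equiv\de_{LM}I+\sum_K\sU_K\sE^M_{LK}.
\end{equation}
For $n\geq1$, $\nu\in P(n)$, and $\be\in C(n)$, let $\mcQ_{\nu,\be}$ be the signed set of walks from $\emp$ to $\emp$ made of up-steps of sizes $\be_1,\be_2,\ldots$, followed by down-steps whose sizes sort to $\nu$. Its signed size is the left side of~\eqref{eq:reverse}. By a \emph{reverse involution} we mean a sign-reversing involution on $\mcQ_{\nu,\be}$ with one positive fixed point if $\sort(\be)=\nu$, and no fixed points otherwise.

\begin{theorem}\label{thm:lift}
A bijective proof of {\rm(L3)} in degrees at most $n$ determines a reverse involution on $\mcQ_{\nu,\be}$. Every object visited while computing it is a word of at most $\ell(\nu)+\ell(\be)$ elements of the sets $\sU$, $\sD$, and $\sE$.
\end{theorem}

\begin{proof}
Let $\sB_\nu$ be the row vector whose entry at $\la$ is the signed set of downward walks from $\la$ to $\emp$ with step sizes sorting to $\nu$. Write $\nu\smin L$ for $\nu$ with one part $L$ deleted, and set $\sB_{\nu\smin L}=0$ if there is no such part. Then $\sB_\nu=\sum_L\sB_{\nu\smin L}\sD_L$ for $\nu\neq\emp$.

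We construct sijections $\sB_\nu\sU_M\equiv\sB_{\nu\smin M}$ by induction on $|\nu|$. Both sides are empty when $\nu=\emp$. Otherwise, compose
\begin{align*}
 \sB_\nu\sU_M=\sum_L\sB_{\nu\smin L}\sD_L\sU_M
 &\equiv\sB_{\nu\smin M}+\sum_{L,K}\sB_{\nu\smin L}\sU_K\sE^M_{LK}\\
 &\equiv\sB_{\nu\smin M}+\sum_{L,K}\sB_{(\nu\smin L)\smin K}\sE^M_{LK}
 \equiv\sB_{\nu\smin M}.
\end{align*}
The first sijection is~\eqref{eq:L3bij}, the second comes from the induction hypothesis, and the third interchanges $K$ and $L$. By induction, the words involved have at most $\ell(\nu)+1$ letters.

Apply these sijections to $\mcQ_{\nu,\be}=\sB_\nu\sU_{\be_s}\cdots\sU_{\be_1}\emp$, removing one factor $\sU$ at a time. We end with a single positive point if $\sort(\be)=\nu$, and with the empty set otherwise. The composite sijection gives the reverse involution, whose fixed point is the element matched with that point.
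\end{proof}

\subsection{A Canonical Involution for the Kostka Matrix}
\label{subsec:canon}

In Application~1, $\mcQ_{\nu,\be}$ is the set of pairs consisting of a semistandard tableau of content $\be$ and a special rim-hook tableau of the same shape whose rim-hook sizes sort to $\nu$. Here we can bypass the maps $E$ and use Theorem~\ref{thm:routes} directly. The idea is to push the last horizontal strip past the rim-hooks until it reaches the empty shape.

Let $s=\ell(\be)$. For $1\leq k\leq s$, a \emph{state of level $k$} is a walk from $\emp$ to $\emp$ consisting of:
\begin{itemize}
\item up-steps of sizes $\be_1,\ldots,\be_{k-1}$;
\item zero or more down-steps;
\item an up-step of size $\be_k$, called the \emph{active step};
\item one or more down-steps.
\end{itemize}
We require that the sizes of all down-steps, together with $\be_{k+1},\ldots,\be_s$, sort to $\nu$. The empty walk is a state of level $0$ if $\sort(\be)=\nu$. Thus $\mcQ_{\nu,\be}$ is the set of states of level $s$ with no down-step before the active step.

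An \emph{auxiliary state} of level $k$ is defined in the same way, except that the active step and the step after it are replaced by a route of type~III with $M=\be_k$. The down-step of that route has some size $L+1$, and it is counted as $L$ in the condition on $\nu$. A route of type~III never ends at $\emp$, so another down-step follows it.

We build a graph on the states and auxiliary states by giving each vertex one or two \emph{doors} and joining the doors in pairs. Every state of positive level has a \emph{front door}. Every state outside $\mcQ_{\nu,\be}$ has a \emph{back door}. Every auxiliary state has a \emph{route door} and a \emph{swap door}. There are three kinds of edges.

\emph{Route edges.} If the active step starts at a nonempty shape, attach to the front door the type~I route formed by the active step and the next step. If the active step follows a down-step, attach to the back door the type~II route formed by these two steps. Attach to each route door its type~III route. Replace the attached route by the other member of its set $G_{L,\be_k}(\ga,\eta)$, leaving the rest of the walk unchanged. This produces another door with an attached route, and we join the two.

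\emph{Swap edges.} In an auxiliary state, apply Lemma~\ref{lem:swap} to the two down-steps after the wide step. Their counted sizes $L,K$ become $K,L$, so the result is another auxiliary state. Join the two swap doors.

\emph{Deletion edges.} If the active step starts at $\emp$, then the walk ends with $\emp\up(\be_k)\dn\emp$. Deleting these two steps leaves a state of level $k-1$ that is empty or has no down-step before its active step. Every such state of level less than $s$ arises exactly once in this way. Join the front door of the longer walk to the back door of the shorter one.

\begin{theorem}\label{thm:canon}
Each $w\in\mcQ_{\nu,\be}$ is one end of a path in this graph. Send $w$ to the other end if that end lies in $\mcQ_{\nu,\be}$, and fix $w$ otherwise. This map is a reverse involution.
\end{theorem}

\begin{proof}
By construction, each door lies on exactly one edge. The elements of $\mcQ_{\nu,\be}$ have one door each, as does the empty walk when it is present. All other vertices have two doors. The graph is finite, so its components are paths and cycles, and the ends of the paths are the vertices with one door.

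Give the front door or swap door of a walk $w$ the \emph{charge} $\sgn(w)$. Give its back door or route door the charge $-\sgn(w)$. Two doors of the same vertex have opposite charges. So do the two doors on an edge. This follows from Theorem~\ref{thm:routes} for route edges and from Lemma~\ref{lem:swap} for swap edges. It holds for deletion edges because the deleted steps have sign $+1$.

Charges therefore alternate along a path, and its two end doors have opposite charges. If both ends lie in $\mcQ_{\nu,\be}$, they have opposite signs. If one end is the empty walk, whose door has charge $-1$, then the other end is positive.
\end{proof}

\begin{example}
Let $\nu=(2,1)$ and $\be=(1,1,1)$. Here is one path, with each edge named beside the vertex it leads to.
\[
\begin{array}{lcl}
\emp\up1\up2\up21\dn2\dn\emp&+&\\
\emp\up1\up2\up22\dn2\dn\emp&+&\text{route}\\
\emp\up1\up2\up22\dn1\dn\emp&-&\text{swap}\\
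\emp\up1\up2\dn\emp\up1\dn\emp&+&\text{route}\\
\emp\up1\up2\dn\emp&+&\text{deletion}\\
\emp\up1\up11\dn\emp&-&\text{route}\\
\emp\up1\up11\dn\emp\up1\dn\emp&-&\text{deletion, reversed}\\
\emp\up1\up11\up111\dn1\dn\emp&-&\text{route}
\end{array}
\]
So a positive pair of shape $(2,1)$ cancels a negative pair of shape $(1,1,1)$.
\end{example}

\begin{remark}
No edge of the graph depends on a choice. The construction uses neither an involution for $KK^{-1}=I$ nor a bijection that permutes the content of a tableau. By Remark~\ref{rem:sort}, both $KK^{-1}=I$ and the symmetry of Kostka numbers in the content follow from Theorem~\ref{thm:canon}.
\end{remark}

\section{The Cost of Lifting Local Bijections}
\label{sec:cost}

\subsection{The Product $AB$}

In~\cite[\S7]{KL}, a lifting procedure for $AB=I$ is outlined and then carried out in two examples. We record a general form of that construction, allowing denominators. Their examples are the cases $d_n=1$ and $d_n=n$.

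Let $d_1,d_2,\ldots$ be positive integers, and take $\Bbbk=\mathbb{Q}$. Suppose $\wt_A(\la,\ga)$ and $d_{|\mu|}\wt_B(\mu,\ga)$ are the signed sizes of sets of up-steps and down-steps. For $\la,\mu\in R(n)$, suppose we have a sign-reversing \emph{local involution} on the pairs $(\ga\up\la,\ \mu\dn\ga)$, where $\ga$ varies. Assume it has no fixed points when $\la\neq\mu$. When $\la=\mu$, assume it has $d_n$ fixed points, all positive and numbered by $[d_n]$.

The number $d_1\cdots d_n\,(A_nB_n)(\la,\mu)$ is the signed size of the following set. An element consists of an upward walk $u_1,\ldots,u_s$ from $\emp$ to $\la$, a downward walk $e_s,\ldots,e_1$ from $\mu$ to $\emp$, and some labels. The steps $u_i$ and $e_i$ have the same size $\be_i$. There is one label $c_k\in[d_k]$ for each $k\in[n]$ other than the partial sums $n_i=\be_1+\cdots+\be_i$.

\begin{theorem}\label{thm:forward}
This set has a sign-reversing involution with $d_1\cdots d_n$ positive fixed points if $\la=\mu$, and none otherwise. It can be evaluated with $O(n)$ calls to the local involutions, the numberings, and their inverses.
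\end{theorem}

\begin{proof}
Call an element a \emph{survivor} if every $(u_i,e_i)$ is a fixed point of a local involution. Survivors are positive and have $\la=\mu$. Given a survivor of shape $\ga\in R(m)$, let $c_{n_i}$ be the number of $(u_i,e_i)$. Together with the labels, this gives a code in $[d_1]\times\cdots\times[d_m]$. For fixed $\ga$ the coding is a bijection, since $c_m$ determines the last pair of steps, and hence the preceding shape, and so on.

Fix the survivors. For any other element, let $i$ be least such that $(u_i,e_i)$ is not a fixed point. The earlier steps form a survivor of some shape $\ga$, so the local involution applies to $(u_i,e_i)$. Encode this survivor, with all labels below $n_i$, as a sequence $(c_1,\ldots,c_{n_i-1})$. Replace $(u_i,e_i)$ by its partner, which passes through some shape $\tilde\ga$. Decode the first $|\tilde\ga|$ entries as a survivor of shape $\tilde\ga$, and use the remaining entries as labels. Leave the later steps and labels alone. This reverses the sign, and a second application restores the original element.
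\end{proof}

\subsection{The Product $BA$}

Nothing similar is possible in the opposite order. To prove this, we encode a path-following problem in the local data.

An \emph{End-of-Line graph} is a loopless directed graph on $\{0,1\}^k$ in which all in-degrees and out-degrees are at most $1$, and the zero vertex is a source. A \emph{source} has only an outgoing edge, and a \emph{sink} has only an incoming edge. A \emph{query} at a vertex returns its predecessor and successor. When queries are answered by given Boolean circuits, finding a sink is hard for the complexity class PPAD~\cite{Pap}.

\begin{theorem}\label{thm:lower}
For every End-of-Line graph on $\{0,1\}^k$, there are signed sets of steps on $P(0),\ldots,P(3)$, and bijective proofs of {\rm(L1)--(L3)} in degrees at most $3$, with these properties.
\begin{itemize}
\item[(a)] Every local object has $O(k)$ bits. Testing membership in a local set, or evaluating a local sijection, takes $O(1)$ queries.
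\item[(b)] From the value of any reverse involution at one specified element of $\mcQ_{(2,1),(3)}$, one can read off a sink.
\end{itemize}
Consequently, a deterministic procedure that computes reverse involutions from the local data up to the degree of its input must make $\Omega(2^k)$ calls to those data in the worst case. If the data are given as circuits, no polynomial-time procedure exists unless every problem in {\rm PPAD} is solvable in polynomial time.
\end{theorem}

\begin{proof}
Form a signed set with a positive element $(v,+)$ for each vertex $v$ with an outgoing edge, and a negative element $(v,-)$ for each vertex with an incoming edge. Let $Z$ consist of the elements whose vertex has both edges, and let $X$ consist of the rest. So $X$ is the set of sources, taken positively, and sinks, taken negatively. Matching the two ends of each edge gives $X+Z\equiv0$. Matching $(v,+)$ with $(v,-)$ gives $Z\equiv0$. Both maps take $O(1)$ queries.

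We write shapes in brackets. Begin with one positive up-step for each way to insert a new part into a partition, and one positive down-step that deletes the last part of each nonempty partition. Add further steps so that
\[ \sU_3[\emp]=[3]-[111]+X[21],\qquad \sU_1[11]=[111]+Z[21],\qquad \sD_1[3]=[11]. \]
The instances of (L1) that are not equalities are
\[ \sum_L\sU_L\sD_L[3]=[3]-[111]+[111]+(X+Z)[21]\equiv[3], \]
\[ \sum_L\sU_L\sD_L[111]=[111]+Z[21]\equiv[111]. \]
The only instance of (L2) is $\sU_1\sU_2[\emp]=[21]=\sU_2\sU_1[\emp]$.

For (L3), put $\sE^2_{12}[1]=[\emp]$, $\sE^3_{12}[\emp]=-Z[\emp]$, and $\sE^M_{21}=-\sE^M_{12}$. Let all other entries be empty. The instances of~\eqref{eq:L3bij} that are not equalities are
\begin{align*}
 \sD_2\sU_2[1]&=0\equiv[1]-[1],&
 \sD_1\sU_1[11]&=[11]+Z[2]\equiv[11],\\
 \sD_2\sU_3[\emp]&=0\equiv Z[1],&
 \sD_1\sU_3[\emp]&=[11]-[11]+X[2]\equiv-Z[2].
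\end{align*}
Each of these follows from one of the two matchings or from cancelling a pair of single terms. This proves~(a).

A downward walk with sizes $2$ and $1$, in either order, must be $[21]\dn[2]\dn[\emp]$. Hence $\mcQ_{(2,1),(3)}$ is a copy of $X$. A reverse involution has no fixed points on this set, so it sends the zero vertex to a sink. This proves~(b) and the statement about circuits.

For the bound on calls, we use the standard adversary argument. Maintain a path from the zero vertex, initially of one edge. Answer a query at its last vertex by extending it to an unused vertex. Answer a query at an unused vertex by declaring that vertex isolated. After fewer than $2^k-2$ queries, some vertex is still unused. We can then end the path at either of two vertices, and so complete the graph in such a way that the output is not a sink. The bound now follows from~(a).
\end{proof}

\begin{remark}
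Indexing everything by $P(3)$ turns this example into a pair of $3\times3$ matrices of signed sets. The displayed instances of (L1) give an involution for $A'B'=I$ that takes $O(1)$ queries, while the entry of $B'A'$ in row $(2,1)$ and column $(3)$ is $X$. So the same lower bound holds for every general method that converts a bijective proof of $AB=I$ into one of $BA=I$, including the method of~\cite{LM}.
\end{remark}

\subsection{Running Time in Application 1}

Theorem~\ref{thm:lower} does not rule out fast involutions for particular matrices. We have no polynomial bound for the lengths of the paths in Theorem~\ref{thm:canon}, but a different involution is fast in many cases. It adapts the familiar method of ranking and unranking so that only signed counts are needed. It relies on Corollary~\ref{cor:kostka}, so it is an algorithm and not a further proof of the identity; see~\cite[\S1]{Loehr} for this distinction.

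Let $m_i(\nu)$ be the number of parts of $\nu$ equal to $i$, and put $N(\nu)=\prod_i(m_i(\nu)+1)$.

\begin{theorem}\label{thm:fast}
For the Kostka matrices, there is a reverse involution on $\mcQ_{\nu,\be}$ that can be evaluated in time $N(\nu)^2n^{O(1)}$. This is polynomial in $n$, for every content $\be$, if $\nu$ has boundedly many distinct parts or has $O(\log n)$ parts.
\end{theorem}

\begin{proof}
Suppose a walk in $\mcQ_{\nu,\be}$ climbs through the shapes $\la^1,\ldots,\la^s$. Encode it by listing the sets $b_1(\la^1),\ldots,b_s(\la^s)$, each in increasing order, followed by the sizes of the down-steps. The code has $O(n^2)$ entries, all in $[0,2n]$. For a sequence $u$, let $\sigma(u)$ be the signed number of walks whose code begins with $u$.

\emph{Step 1: computing $\sigma(u)$.} We first check that the entries of $u$ obey (U), (D), and the conditions on step sizes; if not, $\sigma(u)=0$. Suppose next that $u$ fixes $\la^1,\ldots,\la^{k-1}$ and some of the lowest beads of $\la^k$. For $0\leq i<k$, let $T_i$ be the singleton containing bead $i$ if that bead is fixed. Otherwise let $T_i$ be interval $i$ of $b_{k-1}(\la^{k-1})$, cut off at $2n$.

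By~\eqref{eq:key}, summing over the later up-steps multiplies $\bar B(\la^k)$ by $x_{\be_{k+1}}\cdots x_{\be_s}$. By (U), \eqref{eq:JT}, and linearity in each row, $\sigma(u)$ is the coefficient of $x_\nu$ in
\[ x_{\be_{k+1}}\cdots x_{\be_s}\det\Bigl(\sum_{t\in T_i}x_{t-j}\Bigr)_{0\leq i,j<k}. \]
Choices of $\la^k$ of the wrong size do not contribute, since they have the wrong degree. If instead $u$ fixes all the shapes $\la^i$ and possibly some down-steps, then $\sigma(u)$ is, up to a known sign, a coefficient of the determinant~\eqref{eq:JT} for the current shape.

In both cases we may compute in the ring $\Z[x_1,\ldots,x_n]/(x_i^{m_i(\nu)+1}:i\in[n])$, which has rank $N(\nu)$. Berkowitz's division-free algorithm~\cite{Berk} evaluates the determinant with $n^{O(1)}$ ring operations, on coefficients of $n^{O(1)}$ bits. So $\sigma(u)$ can be found in time $N(\nu)^2n^{O(1)}$.

\emph{Step 2: matching the walks.} Consider the tree of all prefixes of codes. Working upward from the leaves, we assign to each $u$ a list of $|\sigma(u)|$ unmatched walks, all having the sign of $\sigma(u)$. A leaf lists its own walk. At any other vertex, concatenate the positive lists of its children in order, and do the same with the negative lists. Match the $i$th entries of these two lists for as long as both have entries. The entries that remain form the list of $u$. By Corollary~\ref{cor:kostka}, the list at the root has one positive entry if $\sort(\be)=\nu$ and is empty otherwise. So this matching is a reverse involution.

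The lists need not be stored. To find the partner of a walk, climb from its leaf and keep track of its position in each list until it is matched. Then descend to the leaf of its partner, keeping track of the partner's position. This uses $\sigma$ only at the children of vertices on two branches of the tree, for a total of $O(n^3)$ evaluations.

Finally, $N(\nu)\leq(n+1)^r$ if $\nu$ has $r$ distinct parts, and $N(\nu)\leq2^{\ell(\nu)}$.
\end{proof}

It remains open whether the Kostka matrices have a reverse involution that runs in polynomial time for all $\nu$. By Theorem~\ref{thm:lower}, such an involution cannot come from a general lifting procedure.

\end{document}
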